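\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\begin{document}

\title{\bf Sharp existence range and exact number of blow up profiles for a reaction-diffusion equation with critical weighted reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the compactly supported, radially symmetric blow up profiles of
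$$
u_t=\Delta u^m+|x|^{\sigma}u^m,\qquad m>1,\ \sigma>0.
$$
In dimensions $N=1,2,3$, where the range of existence was unknown, we prove that there is a \emph{sharp threshold} $\sigma^*$: profiles exist if and only if $\sigma\le\sigma^*$. In dimension one the profile is unique for $\sigma=\sigma^*$, and for every $\sigma<\sigma^*$ there are \emph{exactly two} profiles with a single maximum. The same alternative holds for the profiles with $k$ maxima, with thresholds $\sigma_k$, for every large $k$. For small $\sigma$ we obtain the complete classification, and we determine the number of profiles up to a constant factor. It grows like $\sigma^{-(c+o(1))/\sigma}$, with $c=4(m-1)/(3m+1)$.
\end{abstract}

\section{Introduction}

This paper deals with the blow up patterns of the porous medium equation with weighted reaction
\begin{equation}\label{eq1}
u_t=\Delta u^m+|x|^{\sigma}u^m,\qquad (x,t)\in\real^N\times(0,T),
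\end{equation}
where $m>1$ and $\sigma>0$. Diffusion and reaction have the same homogeneity, so the radial self-similar solutions are in separate variables, $u=(T-t)^{-1/(m-1)}f(|x|)$, with
\begin{equation}\label{ODEf}
(f^m)''+\frac{N-1}{r}(f^m)'-\frac{f}{m-1}+r^{\sigma}f^m=0,\qquad r>0.
\end{equation}
For $\sigma=0$ there is a unique decreasing profile with compact support, see \cite[Chapter 4]{S4} and \cite{CEF}. Iagar and Lauren\c{c}ot recently extended this to $\max\{-2,-N\}<\sigma<0$ in \cite{IL25,IL26}.

The picture changes for $\sigma>0$. In dimension one, Iagar and S\'anchez \cite{IS20} proved that for every $k$ there are at least $k$ profiles with interface if $\sigma$ lies below an unspecified $\delta_k>0$, and none if $\sigma>2m\sqrt{2m/(2m+1)}$. Their numerical experiments indicated two profiles for each number of maxima. In \cite{IS22} they introduced the exponent
$$
\sigma_c=\frac{2(m-1)(N-1)}{3m+1}
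$$
and obtained existence for $0<\sigma<\sigma_c$, and also slightly beyond $\sigma_c$ if $N=2,3$. Iagar and Lauren\c{c}ot \cite[Theorem 1.1]{IL22} then showed by Pohozaev identities that there is no nontrivial, nonnegative, compactly supported profile if $N\ge4$ and $\sigma\ge\sigma_c$, or if
\begin{equation}\label{Poh}
N\le3\quad\text{and}\quad\sigma\ge\sigma_P:=\min\{N,2\}\,\frac{m-1}{m+1}.
\end{equation}
This settles $N\ge4$. For $N\le3$ they left open the determination of the exponent at which non-existence begins. To our knowledge it was not known whether the existence range is an interval, and no upper bound on the number of profiles was available for any $\sigma$ in this range.

\medskip

\noindent\textbf{Main results.} The following definition covers the good profiles with interface of \cite{IS20,IS22}, including those which vanish at or near the origin.

\begin{definition}\label{def1}
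A \textbf{profile} is a nontrivial, nonnegative, compactly supported solution $f$ of \eqref{ODEf} with $f^m\in C^1[0,\infty)\cap C^2(0,\infty)$ and $(f^m)'(0)=0$. Its \textbf{interface} is the point $R=\max\operatorname{supp}f$. For $N=1$, we denote by $\cN_k(\sigma)$ the number of profiles with exactly $k$ local maxima (\textbf{peaks}) in $(0,R)$, and by $\cN(\sigma)$ the total number of profiles.
\end{definition}

Our first result closes the gap between existence and non-existence in the three remaining dimensions.

\begin{theorem}[Sharp existence range]\label{th.range}
Let $m>1$ and $N\in\{1,2,3\}$. There is $\sigma^*=\sigma^*(m,N)\in(\sigma_c,\sigma_P)$ such that, for $\sigma>0$, a profile exists \textbf{if and only if} $\sigma\le\sigma^*$. For every such $\sigma$ there is a profile which is positive on $[0,R)$.
\end{theorem}

In dimension one we also count the profiles.

\begin{theorem}[Exact multiplicity]\label{th.exact}
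Let $m>1$ and $N=1$. Then $\cN(\sigma)$ is finite for every $\sigma>0$. For each $k\ge1$ there is a largest exponent $\sigma_k$ with $\cN_k(\sigma_k)>0$, and $\sigma^*=\sigma_1>\sigma_2>\dots\to0$. There is an integer $k_0=k_0(m)$ such that
\begin{equation}\label{count}
\cN_k(\sigma)=2\ \text{ if }\sigma<\sigma_k,\qquad \cN_k(\sigma_k)=1,\qquad \cN_k(\sigma)=0\ \text{ if }\sigma>\sigma_k
\end{equation}
holds in each of the following cases:

(a) $k=1$ and $\sigma>0$ is arbitrary;

(b) $k\ge k_0$ and $\sigma>0$ is arbitrary;

(c) $0<\sigma\le\sigma_{k_0}$ and $k$ is arbitrary.

\noindent In particular, $\cN(\sigma^*)=1$ and $\cN(\sigma)=2$ for $\sigma_2<\sigma<\sigma^*$.
\end{theorem}

The last theorem gives the sharp quantitative form of the multiplicity result of \cite{IS20}. We write $a\asymp b$ if $a/b$ lies between two positive constants depending only on $m$, and $\mathrm B$ for Euler's Beta function.

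\begin{theorem}[Number of profiles for $\sigma$ small]\label{th.asympt}
Let $m>1$ and $N=1$. As $\sigma\to0$,
$$
\cN(\sigma)\asymp\cM(\sigma):=\Big(\frac{c_m}{\sigma^2}\Big)^{\frac{(m-1)(2+\sigma)}{(3m+1)\sigma}},
$$
where
$$
c_m=\frac{8}{\pi^3}\sqrt{\frac{m-1}{m}}\,\Big(\frac{2m}{m+1}\Big)^{\frac{2m}{m-1}}\mathrm B\Big(\frac{3m+1}{2(m-1)},\frac32\Big).
$$
Moreover, $\displaystyle\sigma_k\sim\frac{4(m-1)}{3m+1}\,\frac{\log\log k}{\log k}$ as $k\to\infty$.
\end{theorem}

We expect \eqref{count} to hold without restriction, but we have not proved it when $2\le k<k_0$ and $\sigma_{k_0}<\sigma\le\sigma_k$. We do not obtain a closed formula for $\sigma^*$; it is conjectured in \cite{IL22} that there is no algebraic one.

\medskip

\noindent\textbf{Techniques of the proofs and organization of the paper.} As in \cite{GP,IS20}, we shoot backward from the interface, but we work with the derivative of the solution with respect to the interface point instead of a phase space. This derivative is introduced in Section \ref{sec.local}. In Section \ref{sec.range}, a sweeping argument shows that for the profile with the smallest support it changes sign at most once. This allows us to decrease $\sigma$ and leads to Theorem \ref{th.range}. In Section \ref{sec.one} we prove compactness in dimension one, and we show that a degenerate profile with one peak is a fold opening towards smaller $\sigma$. Section \ref{sec.small} does the same for small $\sigma$, uniformly in the number of peaks. The proofs are completed in Section \ref{sec.end}.

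Several tools are classical. Testing the linearized equation with the generator of scalings is standard in uniqueness proofs \cite{Kw,CEF}. The first identity in \eqref{eeta} is a linearized form of the comparison of weighted energies in \cite{KT,SW}. Counting solutions through the direction of folds follows \cite{KLO}, and Lemma \ref{lem.area} is an instance of adiabatic invariance \cite{AKN}. Apart from standard ODE theory, the only result we use without proof is the bound \eqref{Poh}.

\section{Solutions with interface. Local analysis}\label{sec.local}

Throughout the paper $N\le3$ and
$$
q=\frac1m,\qquad n=\frac{2}{1-q}>2,\qquad K(r)=r^{\sigma}.
$$
The function $V=(m-1)^{m/(m-1)}f^m$, which we also call a profile, solves
\begin{equation}\label{ODE}
V''+\frac{N-1}{r}V'+KV=V^q.
\end{equation}

\begin{lemma}[Behavior at the interface]\label{lem.int}
For $R>0$ there is, to the left of $R$, a unique nonnegative local solution of \eqref{ODE} with $V(R)=V'(R)=0$ which is nontrivial in every left neighborhood of $R$. It has the form $V=\zeta^nv(\zeta,R,\sigma)$, where $\zeta=R-r$ and $v$ is positive and analytic up to $\zeta=0$.
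\end{lemma}

\begin{proof}
Near $R$ such a solution satisfies $(r^{N-1}V')'=r^{N-1}V^q(1+o(1))\ge0$. Hence it is positive and decreasing, $|V'|\le C\zeta V^q$, $V''\sim V^q$ and $V'^2\sim2V^{1+q}/(1+q)$. With $\mathsf D=\zeta\partial_\zeta$, the function $v=V/\zeta^n$ therefore satisfies $v\to v_0:=(n(n-1))^{-n/2}$, $\mathsf Dv\to0$ and
$$
\mathsf D^2v+(2n-1)\mathsf Dv+n(n-1)v-v^q=\frac{(N-1)\zeta}{R-\zeta}(\mathsf Dv+nv)-\zeta^2(R-\zeta)^\sigma v.
$$
This is an analytic autonomous system for $(\zeta,v,\mathsf Dv)$ in the time $\log\zeta$. Its equilibrium $(0,v_0,0)$ has eigenvalues $1$, $-1$, $2-2n$. The solution is the unstable manifold, which is an analytic graph over $\zeta$ and depends analytically on the parameters.
\end{proof}

We denote by $V(r;R)$ this solution on its maximal interval of positivity $(r_-,R)$, where $r_-\ge0$. The rescaled function
\begin{equation}\label{rescale}
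\widehat V(x)=R^{\sigma/(1-q)}V(R+R^{-\sigma/2}x;R)
\end{equation}
solves $\widehat V''+\frac{(N-1)\epsilon}{1+\epsilon x}\widehat V'+(1+\epsilon x)^\sigma\widehat V=\widehat V^q$ with $\epsilon=R^{-1-\sigma/2}$. The above proof applies up to $\epsilon=0$. Hence, as $R\to\infty$, $\widehat V$ converges in $C^1_{\rm loc}(-n\pi,0]$, locally uniformly in $\sigma$, to
$$
\mathcal C(x)=w_*\sin^n(-x/n),\qquad w_*=\Big(\frac{2}{1+q}\Big)^{1/(1-q)}.
$$
Positive solutions cannot stay small on a fixed interval:

\begin{lemma}\label{lem.ND}
If $V>0$ and $V''\ge\frac12V^q-|V'|$ on $[x_0-l,x_0+l]$, with $0<l\le1$, then $\max V\ge cl^n$, where $c=c(m)>0$.
\end{lemma}

\begin{proof}
For small $c$, $\psi=c|x-x_0|^n$ satisfies $\psi''\le\frac12\psi^q-|\psi'|$. If $V<\psi$ at both endpoints, then $V-\psi$ has a positive interior maximum, at which the two differential inequalities are incompatible.
\end{proof}

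\step{The energy.} Let $\alpha=2(N-1)/(3+q)$, so that $\sigma_c=\alpha(1-q)$, and let $U=r^\alpha V$, $t=2r^{1+\sigma_c/2}/(2+\sigma_c)$. Then
$$
U_{tt}+\cK U=U^q,\qquad\cK=r^{\sigma-\sigma_c}+\alpha(\alpha+2-N)r^{-2-\sigma_c},
$$
and
$$
E=\frac{U_t^2}{2}+\frac{\cK U^2}{2}-\frac{U^{1+q}}{1+q}\quad\text{satisfies}\quad E_t=\frac12\cK_tU^2.
$$
For $N=2,3$ we have $\alpha(\alpha+2-N)>0$, so $\cK_t$ changes sign at most once, from negative to positive. For $N=1$ we have $U=V$, $t=r$ and $\cK=K$. Then $E$ increases to $E(R)=0$, so $V(\cdot;R)>0$ on $[0,R)$. Thus, for $N=1$, the profiles correspond to the zeros of
$$
b(R,\sigma)=V'(0;R),
$$
a function which is smooth for $R,\sigma>0$ and analytic in $R$.

\step{The linearization.} Let $\phi=\partial_RV$, $h=\phi/V$ and $L=\partial_r^2+\frac{N-1}{r}\partial_r+K-qV^{q-1}$. Then
\begin{equation}\label{Lid}
L\phi=0,\qquad LV=(1-q)V^q,\qquad L(rV'-nV)=-(2+\sigma)KV.
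\end{equation}
In particular
\begin{equation}\label{heq}
(r^{N-1}V^2h')'=-(1-q)r^{N-1}V^{1+q}h,
\end{equation}
so the zeros of $h$ and $h'$ in $(r_-,R)$ are simple. Next, set $y=U_t/U$ and $z=-(1+q)E/U^2$. They satisfy
$$
y_t=z-\frac{1-q}{2}(y^2+\cK),\qquad z_t=-2yz-\frac{1+q}{2}\cK_t.
$$
Hence $\eta=\partial_Ry=h_t$ and $e=\partial_Rz$ solve $\eta_t=e-(1-q)y\eta$ and $e_t=-2ye-2z\eta$, that is,
\begin{equation}\label{eeta}
(U^2e)_t=2(1+q)E\eta,\qquad(U^{1-q}\eta)_t=U^{1-q}e.
\end{equation}
By Lemma \ref{lem.int}, $h-n/\zeta$ and $z$ are smooth in $(\zeta,R)$ up to $\zeta=0$. In particular $U^2e\to0$ at the interface, and the first identity in \eqref{eeta} gives
\begin{equation}\label{epos}
E<0\text{ and }h'>0\text{ on }(r_-,R)\ \Longrightarrow\ U^2e\text{ is positive and decreasing there.}
\end{equation}

We call a profile \emph{degenerate} if it is positive on $[0,R)$ and $\phi\in C^1[0,R)$ with $\phi'(0)=0$. For $N=1$ this means $\partial_Rb=0$. For such a profile we put
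$$
M=\int_0^RKV\phi\,(\log r)\,r^{N-1}dr.
$$

\begin{lemma}[Degenerate profiles]\label{lem.deg}
A degenerate profile satisfies
$$
\int_0^RV^q\phi\,r^{N-1}dr=\int_0^RKV\phi\,r^{N-1}dr=0.
$$
If $h'>0$ on $(0,R)$, then $\phi(0)<0$ and $M>0$. If $N=1$, then $\phi(0)\,\partial_\sigma b=M$.
\end{lemma}

\begin{proof}
The identities follow from \eqref{Lid} and Green's formula, as the boundary terms at $R$ are $O(\zeta^{2n-3})$. If $h'>0$, then $\phi$ changes sign exactly once, at some $r_*$, from negative to positive. We may replace $\log r$ by $\log(r/r_*)$ in $M$, so $M>0$. The last claim is Green's formula for $\phi$ and $\partial_\sigma V$, since $L\partial_\sigma V=-KV\log r$.
\end{proof}

\section{The existence range. Proof of Theorem \ref{th.range}}\label{sec.range}

Let $B=r^{N-1}V'$. On an interval $(r_1,r_0]$ where $V>0$ we have
$$
|B'|\le Cr^{N-1}(1+V),\qquad V(r)\le V(r_0)+\sup_{[r,r_0]}|B|\int_r^{r_0}\xi^{1-N}d\xi.
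$$
By Gronwall's lemma $B$ is Lipschitz, with a constant which is locally uniform in the data at $r_0$ and independent of $r_1$. Thus, if $r_-=0$, the limit $b(R,\sigma)=B(0^+)$ exists and is continuous on the set where it is defined. If $b=0$, the same inequalities give $V=O(|\log r|)$ and then $V'(0^+)=0$. Define
$$
\cB=\{(R,\sigma)\in(0,\infty)^2:\ r_-=0\text{ and }b(R,\sigma)<0\}.
$$
The Lipschitz bound shows that $\cB$ is open, and that $V'<0$ near the origin, locally uniformly in $\cB$.

If $R\le1/2$, then $V'<0$ on $(0,R)$ and $(R,\sigma)\in\cB$. Otherwise $B$ has a last zero $r_1\in[0,R)$. Testing \eqref{ODE} with $V$ on $(r_1,R)$, we would then get the contradiction
$$
\int(V'^2+V^{1+q})r^{N-1}\le\int V^2r^{N-1}\le4R^2\int V'^2r^{N-1}.
$$

Let $\Sigma$ be the set of $\sigma>0$ such that $(R,\sigma)\notin\cB$ for some $R$, and let $R_1(\sigma)$ be the least such $R$. If a profile exists, then $\sigma\in\Sigma$. The next lemma contains the converse.

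\begin{lemma}[The first profile]\label{lem.first}
Let $\sigma\in\Sigma$. Then $\overline V=V(\cdot;R_1)$ is a profile, it is positive on $[0,R_1)$, and its function $h$ satisfies $h'>0$ on $(0,R_1)$. Moreover,
\begin{equation}\label{sweep}
\frac{V'(r;R)}{V(r;R)}<\frac{\overline V'(r)}{\overline V(r)}\qquad\text{for }0<r<R<R_1.
\end{equation}
\end{lemma}

\begin{proof}
Let $(r_-,R_1)$ be the interval of positivity of $\overline V$. If $r_->0$, then $\overline V(r_-)=\overline V'(r_-)=0$, because a transversal zero would persist for $R<R_1$. If $r_-=0$, then $b(R_1,\sigma)=0$ by continuity. In both cases $\overline V$, extended by zero, is a profile.

\step{Step 1. Sweeping.} We prove \eqref{sweep} for $r_-<r<R<R_1$. The function $r^{N-1}\overline V'$ increases from zero near $r_-$. So the right hand side of \eqref{sweep} is positive there, and it tends to $+\infty$ at $r_-$ if $r_->0$. The left hand side tends to $-\infty$ at $R$, is negative near $0$, and is locally bounded on $(0,R)$. Hence \eqref{sweep} holds for all $r$ when $R$ is close to $r_-$. For general $R\in(r_-,R_1)$ it holds near both ends of $(r_-,R)$, locally uniformly in $R$.

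At a first value of $R$ for which \eqref{sweep} fails, the two sides would therefore be tangent at an interior point. But $Y=V'/V$ satisfies $Y'=V^{q-1}-Y^2-\frac{N-1}{r}Y-K$, so the two solutions would have the same Cauchy data there. This is impossible since $R\ne R_1$. Letting $R\to R_1$ gives $h'\ge0$, and then $h'>0$ on $(r_-,R_1)$ since the zeros of $h'$ are simple.

\step{Step 2. Positivity at the origin.} Only $N=2,3$ needs a proof. Suppose that $\overline V(r_-)=0$, and let $t_-$ correspond to $r_-$. Then $E\to0$ as $t\to t_-$. This is clear if $r_->0$. If $r_-=0$, then $0\le\overline V'\le r\overline V^q$ near $0$, which gives $U=O(t^n)$ and $U_t=O(t^{n-1})$, while $\cK=O(t^{-2})$.

Since $E$ vanishes at both ends, the sign of $\cK_t$ forces $E<0$ in between. Thus $U_t^2\le2U^{1+q}$ and $U\le C(t-t_-)^n$. By \eqref{epos}, $U^2e\ge c>0$ near $t_-$, and \eqref{eeta} yields
$$
(U^{1-q}\eta)_t\ge cU^{-1-q}\ge c'(t-t_-)^{2-2n}.
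$$
The last function is not integrable at $t_-$, which contradicts $\eta>0$.
\end{proof}

\begin{lemma}\label{lem.left}
If $\sigma\in\Sigma$, then $(\sigma-\varepsilon,\sigma]\subset\Sigma$ for some $\varepsilon>0$.
\end{lemma}

\begin{proof}
Let $\widetilde V(r;a,\sigma')$ be the solution with exponent $\sigma'$ and $\widetilde V(0)=a$, $\widetilde V'(0)=0$. Fix $r_0>0$ so small that $\partial_a\widetilde V>0$ and $q\widetilde V^{q-1}>K$ on $[0,r_0]$ for $(a,\sigma')$ near $(\overline V(0),\sigma)$. For $(R,\sigma')$ near $(R_1,\sigma)$, define $a=a(R,\sigma')$ by $\widetilde V(r_0)=V(r_0;R)$, and set
$$
\Phi(R,\sigma')=V'(r_0;R)-\widetilde V'(r_0).
$$
Then $\Phi(R_1,\sigma)=0$. If $\Phi>0$, then $(R,\sigma')\notin\cB$. Indeed, $v=\widetilde V-V$ is then positive just to the left of $r_0$, and
$$
(r^{N-1}v')'\ge r^{N-1}(q\widetilde V^{q-1}-K)v\ge0\quad\text{as long as }0<V<\widetilde V.
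$$
So either $V$ vanishes at a positive point, or $b>0$.

If $\partial_R\Phi(R_1,\sigma)\ne0$, then $\Phi(\cdot,\sigma')$ takes positive values for all $\sigma'$ near $\sigma$, and we are done. Otherwise $\phi$ is a multiple of $\partial_a\widetilde V$, so $\overline V$ is degenerate. Lemmas \ref{lem.deg} and \ref{lem.first} give $M>0$ and $\phi<0$ on $[0,r_0]$. Let $\chi$ be the derivative with respect to $\sigma'$ of the function equal to $\widetilde V(r;a(R_1,\sigma'),\sigma')$ on $[0,r_0]$ and to $V(r;R_1)$ on $[r_0,R_1]$. Then $\chi$ is continuous, $L\chi=-K\overline V\log r$ for $r\ne r_0$, and $\chi'$ jumps by $\partial_\sigma\Phi$ at $r_0$. Green's formula gives
$$
r_0^{N-1}\phi(r_0)\,\partial_\sigma\Phi=M.
$$
Hence $\partial_\sigma\Phi<0$, and $\Phi(R_1,\sigma')>0$ for $\sigma'$ slightly below $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.range}]
\textbf{Step 1. $\Sigma$ is closed in $(0,\infty)$.} Since $\cB$ is open and $R_1\ge1/2$, it suffices to bound $R_1(\sigma)$ for bounded $\sigma\in\Sigma$. Suppose that $R_1\to\infty$ along a sequence, and rescale as in \eqref{rescale} around $R_1$. The solution with interface at $x=-d$ converges to $\mathcal C(x+d)$, uniformly for bounded $d$. So its derivative at $x=-d-3n\pi/4$ is eventually positive. By \eqref{sweep}, the rescaled first profile is then increasing on $[-n\pi-2,-3n\pi/4]$. It converges to $\mathcal C$ on $(-n\pi,0]$, hence uniformly to zero on $[-n\pi-2,-n\pi]$. Since it is positive there, this contradicts Lemma \ref{lem.ND}.

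\step{Step 2. $\Sigma$ contains exponents larger than $\sigma_c$.} If $N=1$, then $b(3n\pi/4,0)=\mathcal C'(-3n\pi/4)>0$, and $b$ remains positive for small $\sigma>0$.

Let $N=2,3$ and $\sigma=\sigma_c$. Then $\cK$ is decreasing, so $E$ is positive and decreasing on $(r_-,R)$. For large $R$, $\cK$ is close to $1$ near the interface and $U$ is close to a translate of $\mathcal C$. Moving to the left, we thus reach a point where $U$ is small and $U_t>0$. From there on $U_t^2\ge2E+U^{1+q}$, so $U$ has a transversal zero within a bounded distance. This zero persists for $\sigma$ near $\sigma_c$.

\step{Step 3. Conclusion.} By \eqref{Poh} and Step 1, $\Sigma$ has a maximum $\sigma^*\in(\sigma_c,\sigma_P)$. Step 1 and Lemma \ref{lem.left} give $\Sigma=(0,\sigma^*]$. The last statement of the theorem is in Lemma \ref{lem.first}.
\end{proof}

\noindent\textbf{Remark.} For $N=1$ the threshold does not change if symmetry is dropped. A nontrivial, nonnegative, compactly supported solution on $\real$ is positive at $0$, by the monotonicity of $E$. After a reflection we have $V'(0)\ge0$, so $\sigma\in\Sigma$.

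\section{Dimension one. Compactness and profiles with one peak}\label{sec.one}

From now on $N=1$ and $0<\sigma\le1$, which is no restriction since $\sigma^*<1$. We call \emph{ascent} (respectively \emph{descent}) a maximal interval on which a positive solution has $V'>0$ (respectively $V'<0$). If $V(0)>0$ and $V'(0)=0$, then $V''(0)>0$, so the solution starts with an ascent.

\subsection{Compactness}

Differentiating the equation $y'=V^{q-1}-y^2-K$ for $y=V'/V$, we find
\begin{equation}\label{Lienard}
y''+(3-q)yy'+(1-q)y(y^2+K)+K'=0.
\end{equation}
Consequently,
$$
H=\frac{y'^2}{2}+(1-q)\Big(\frac{y^4}{4}+\frac{Ky^2}{2}\Big)+K'y
$$
satisfies
$$
H'=-(3-q)yy'^2+\frac{1-q}{2}K'y^2+K''y,
$$
which is positive whenever $y<0$.

\begin{lemma}[Descents]\label{lem.desc}
Let $V(0)>0$ and $V'(0)=0$. Before the first zero of $V$, the following hold.

(i) $H>0$ on every descent, and all critical points of $V$ are nondegenerate.

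(ii) At a critical point of $y$ inside a descent, $(1-q)(|y|^3/4+K|y|/2)>K'$ and $y''>0$. In particular $y'<0$ on the last descent of a profile.

(iii) If a descent $(r_1,r_2)$ ends at a positive minimum, then $K(r_2)(r_2-r_1)^2>\pi^2$. In particular $r_2>1$.
\end{lemma}

\begin{proof}
At a zero of $y$ we have $H=y'^2/2$. So $H>0$ on each descent and at its right endpoint, where therefore $y'\ne0$. At a double zero of $y$, \eqref{Lienard} gives $y''<0$, so a double zero would be the right endpoint of a descent. This proves (i).

The first inequality in (ii) is $H>0$, and the second follows from it by \eqref{Lienard}. On the last descent $y$ goes from $0$ to $-\infty$ without local maxima, so it has no critical point.

For (iii), $Z=-V'$ satisfies $Z''+KZ=qV^{q-1}Z+K'V>0$ on $(r_1,r_2)$. We multiply by $Z$ and use the Poincar\'e inequality.
\end{proof}

We shall use the notation
$$
F(w)=\frac{w^2}{2}-\frac{w^{1+q}}{1+q},\qquad J=\frac{p^2}{2}+F(w)-F(1),\qquad\Delta=p^2+(w-1)F'(w),
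$$
$$
A^2=(w-1)^2+p^2,\qquad\nu=\frac{\sigma}{1-q},\qquad\gamma=\frac{(3+q)\sigma}{(1-q)(2+\sigma)},\qquad\delta=\frac{4\nu(\nu+1)}{(2+\sigma)^2}.
$$
The substitution $V=r^{-\nu}w(t)$, where now $t=2r^{1+\sigma/2}/(2+\sigma)$, turns \eqref{ODE} into
\begin{equation}\label{explicit}
w_{tt}-\frac\gamma tw_t+\frac{\delta}{t^2}w+F'(w)=0.
\end{equation}

\begin{lemma}[Compactness]\label{lem.comp}
For $\sigma$ in a compact subset of $(0,1]$ there is $\overline R$ such that no solution with $V'(0)=0$ satisfies $V>0$ and $E\le0$ on $[0,\overline R]$.
\end{lemma}

\begin{proof}
The inequality $E\le0$ gives
\begin{equation}\label{apriori}
V\le w_*r^{-\nu},\qquad|(V^{1/n})'|\le C.
\end{equation}
If the lemma fails, we can thus pass to the limit and obtain a solution $V\ge0$ on $[0,\infty)$ with $V'(0)=0$ and $E\le0$. If $V(r_1)=0$, then $E(r_1)=0$. As $E$ is nondecreasing, $E\equiv0$ and $V\equiv0$ on $[r_1,\infty)$, which contradicts Lemma \ref{lem.ND} for the approximating solutions. So $V>0$ on $[0,\infty)$.

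In \eqref{explicit}, $w$, $p=w_t$ and $p_t$ are bounded for $t\ge1$. The function
$$
\widehat J=J+\frac{\delta(w^2-1)}{2t^2}-\frac{\gamma(w-1)p}{2t}\quad\text{satisfies}\quad\widehat J_t=\frac{\gamma}{2t}\Delta+O\Big(\frac{A^2}{t^2}+\frac{A}{t^3}\Big).
$$
Hence $\int^\infty\Delta\,dt/t<\infty$ and $\widehat J$ has a limit. On some sequence of unit intervals going to infinity, $(w,p)$ converges uniformly to a zero of $\Delta$, that is, to $(0,0)$ or $(1,0)$. Lemma \ref{lem.ND} excludes $(0,0)$. So $\widehat J\to0$ and $A\to0$.

For large $t$ we now have $\widehat J_t\ge cA^2/t-CA/t^3\ge-Ct^{-5}$. Thus $\widehat J\le Ct^{-4}$, and so $A\le Ct^{-2}$. This gives $y\sim-\nu/r$ and $y'=K(w^{q-1}-1)-y^2=O(r^{-2})$. Therefore $H\sim-\frac12\sigma\nu Kr^{-2}<0$ on a descent, contradicting Lemma \ref{lem.desc}.
\end{proof}

The number of peaks is locally constant on the zero set of $b$. Indeed, critical points are nondegenerate, $V''>0$ near $0$ and $V'<0$ near $R$. So Lemma \ref{lem.comp} has the following consequence.
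\begin{equation}\label{proper}
\begin{minipage}{0.85\textwidth}
For $\sigma$ in a compact subset of $(0,1]$, the zeros $(R,\sigma)$ of $b$ form a compact set. Only finitely many numbers of peaks occur, and the zeros with a given number of peaks form a compact set.
\end{minipage}
\end{equation}

\begin{lemma}[Fewer peaks]\label{lem.fewer}
Let $\sigma<1$ and $\cN_k(\sigma)>0$. If $1\le j<k$, then $\cN_j(\sigma')\ge2$ for all $\sigma'$ near $\sigma$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the set of $a>0$ such that the solution with exponent $\sigma'$ and $V(0)=a$, $V'(0)=0$ has at least $j$ local minima in $r>0$ before its first zero. By Lemma \ref{lem.desc}(i), $\mathcal O$ is open, and it is nonempty for $\sigma'$ near $\sigma$.

At a positive minimum $KV^{1-q}<1$, so $E<0$ up to that point. By Lemma \ref{lem.desc}(iii), $V>0$ and $E<0$ on $[0,1]$ for $a\in\mathcal O$. Thus $\mathcal O$ is bounded, by \eqref{apriori}. It is bounded away from zero, because Lemma \ref{lem.ND} and \eqref{apriori} give
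$$
\frac{a^{1+q}}{1+q}=-E(0)\ge\frac12\int_0^1K'V^2\,dr\ge c.
$$

Let $a_l\in\mathcal O$ tend to $\inf\mathcal O$ or to $\sup\mathcal O$. The $j$-th minimum points $r_l$ are bounded by Lemma \ref{lem.comp}, and we may assume that $r_l\to R$. As in the proof of that lemma, the limit solution is positive on $[0,R)$, and $V'(R)=0$. If $V(R)>0$, the limit of $a_l$ would belong to $\mathcal O$, by nondegeneracy. So $V$ is a profile. By Lemma \ref{lem.desc}(iii), the $j$-th maximum points stay away from $R$. Nondegeneracy then shows that $V$ has exactly $j$ peaks.
\end{proof}

\subsection{Degenerate profiles with one peak}

We say that a degenerate profile is a \emph{fold} if $\partial_R^2b<0$ and $\partial_\sigma b<0$. Let
$$
W=V^2h'=V\phi'-V'\phi,\qquad T=V'\phi'-V''\phi,\qquad G=\int_r^RKV\phi.
$$
These functions vanish at $R$. From the equations for $V$ and $\phi$, and from \eqref{Lid},
\begin{equation}\label{WTG}
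T'=K'V\phi,\qquad(2+\sigma)G=\phi V'-rT+nW.
\end{equation}

\begin{proposition}\label{prop.one}
Every degenerate profile with one peak is a fold.
\end{proposition}

\begin{proof}
\textbf{Step 1. $h'>0$ on $(0,R)$.} Otherwise $W$ has a last zero $r_0\in(0,R)$. Since also $W(0)=0$, \eqref{heq} shows that $V^{1+q}h$ has zero integral on $(0,r_0)$ and on $(r_0,R)$. Hence $h$ has exactly one zero $r_2$ in $(r_0,R)$ and a last zero $r_1$ in $(0,r_0)$. It is negative on $(r_1,r_2)$ and positive on $(r_2,R)$.

Suppose that $V'(r_0)\le0$. Then $\psi=K'V^{1-q}$ is decreasing on $(r_0,R)$, and
$$
T(r_0)=-\int_{r_0}^R\big(\psi-\psi(r_2)\big)V^{1+q}h\,dr>0.
$$
But $W(r_0)=0$ gives $T(r_0)=-\phi Vy'(r_0)$, which is negative by Lemma \ref{lem.desc}.

Suppose next that $V'(r_0)>0$. Then $V'(r_1)>0$, since there is only one peak. So $T(r_1)=V'\phi'(r_1)<0$, and $T(r_0)<0$ by \eqref{WTG}. The inequality $\int_{r_0}^RKV\phi\,(1-r_2/r)\,dr>0$ reads
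$$
G(r_0)>\frac{r_2}{\sigma}|T(r_0)|.
$$
On the other hand, \eqref{WTG} gives $(2+\sigma)G(r_0)<r_0|T(r_0)|$. These two inequalities contradict $r_0<r_2$.

\step{Step 2. The two signs.} Lemma \ref{lem.deg} now gives $\partial_\sigma b<0$. Differentiating the equations for $\eta$ and $e$ with respect to $R$, we obtain
$$
\eta_R'=e_R-(1-q)(y\eta_R+\eta^2),\qquad e_R'=-2ye_R-2z\eta_R-4e\eta.
$$
Thus $D=\eta e_R-e\eta_R$ satisfies
$$
(V^{3-q}D)'=-(3+q)V^{3-q}e\eta^2,
$$
and the right hand side is negative by \eqref{epos}. Near the interface, $D=O(\zeta^{-3})$ and $V^{3-q}=O(\zeta^{2n+2})$. Therefore $D(0)>0$. Since $\eta(0)=0$ and $e(0)>0$, we conclude that $\partial_R^2b=V(0)\eta_R(0)<0$.
\end{proof}

\section{Classification for $\sigma$ small}\label{sec.small}

In this section $\sigma$ is small, $\omega=\sqrt{1-q}$, and constants depend only on $m$ unless otherwise stated. Our goal is the following statement, which is uniform in $k$.

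\begin{proposition}\label{prop.small}
There are $\overline\sigma,c,C>0$ such that, for $0<\sigma<\overline\sigma$ and all $k\ge1$:

(i) $\cN_k(\sigma)\le2$, and every degenerate profile is a fold;

(ii) $\cN_k(\sigma)=2$ if $k\le c\,\cM(\sigma)$, and $\cN_k(\sigma)=0$ if $k\ge C\cM(\sigma)$.
\end{proposition}

\subsection{A non-oscillating solution}

Let $V_c$ be a positive solution of \eqref{ODE} on $[0,\infty)$, and set
$$
V=V_c\,w,\qquad s=\int_0^rV_c^{(q-1)/2},\qquad\rho=V_c^{(3+q)/2},\qquad g=-\rho'/\rho,\qquad p=w'.
$$
Here and below, primes on $w$, $\rho$, $g$ and other functions of $s$ denote $d/ds$. Then \eqref{ODE} becomes
\begin{equation}\label{osc}
w''-g(s)w'+F'(w)=0,
\end{equation}
and
\begin{equation}\label{Vprime}
\frac{dV}{dr}=V_c^{(1+q)/2}\Big(p-\frac{2g}{3+q}\,w\Big).
\end{equation}
The profiles are thus the solutions with interface such that $p=\beta w$ at $s=0$, where $\beta=2g(0)/(3+q)$.

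\begin{lemma}\label{lem.Vc}
One can choose $V_c$ so that $V_c(0)=1+O(\sigma)$, $0<-V_c'/V_c\le\min\{C\sigma,3\nu/(2r)\}$, and
$$
g\asymp\frac{\sigma}{1+s},\qquad\int_0^sg=\gamma\log(1+s)+O(\sigma),\qquad\int_0^\infty|g'|\le C\sigma,
$$
$$
\beta=\frac{\pi\sigma}{2\omega}\big(1+O(\sigma)\big).
$$
For fixed $s_0>0$ and $s\ge s_0$, with constants depending also on $s_0$, we have $g(s)\le(1-c)g(0)$ and $|g^{(j)}(s)|\le C\sigma(1+s)^{-1-j}$ for $j=1,2$.
\end{lemma}

\begin{proof}
We look for a solution $w_c=1-\delta\omega^{-2}t^{-2}+v$ of \eqref{explicit}, with $v$ in the Banach space with norm $\sup_{t\ge1/2}t^3(|v|+|v_t|)$. The equation reads $v_{tt}+\omega^2v=\mathcal R(v,\sigma)$. Here $\mathcal R$ is a smooth map into the space of continuous functions which are $O(t^{-4})$, and it vanishes together with $\partial_v\mathcal R$ at $(0,0)$. We apply the implicit function theorem to
$$
v(t)=\frac1\omega\int_t^\infty\sin\omega(\xi-t)\,\mathcal R(v,\sigma)(\xi)\,d\xi.
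$$
It gives a solution depending smoothly on $\sigma$. Moreover $w_c-1=O(\sigma t^{-2})$ and, by the equation, the first three derivatives of $w_c$ are $O(\sigma t^{-3})$.

Set $V_c=r^{-\nu}w_c$ for $r\ge1$, and continue it to $[0,1]$ as a solution of \eqref{ODE}. For $r\ge1$ we have $s=t+O(\sigma)$ and
$$
g=\frac\gamma t\,w_c^{(1-q)/2}-\frac{3+q}{2}\,w_c^{-(1+q)/2}\,\frac{dw_c}{dt}.
$$
This gives the claimed estimates for $r$ larger than some fixed $r_1$.

The map $\sigma\mapsto K$ is smooth with values in $L^1(0,r)$ for every $r$. Hence $V_c=1+\sigma v_1+O(\sigma^2)$ in $C^1$ on compact subsets of $[0,\infty)$, where $v_1''+\omega^2v_1=-\log r$ and $v_1'\to0$ at infinity. Therefore
$$
-v_1'(r)=\int_0^\infty\frac{e^{-r\xi}}{\xi^2+\omega^2}\,d\xi.
$$
This function is positive and decreasing, equals $\pi/(2\omega)$ at $r=0$, and is less than $1/(\omega^2r)$. The estimates on $[0,r_1]$ follow. For the derivatives of $g$ we use $V_c''=O(\sigma)+O(|K-1|)$ and its derivative, together with $\int_0^1|K-1|\le\sigma$.
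\end{proof}

\noindent\textbf{Remark.} In the phase space of \cite{IS20}, $V_c$ is an orbit tending to the point $P_3$, so it is an exception to \cite[Lemma 3.1]{IS20}. It is not a good profile, since $V_c'(0)<0$. We do not use that lemma.

\subsection{The spiral of solutions with interface}

Let $S=s(R)$, and consider \eqref{osc} backward from the interface $s=S$. We use the functions $J$, $\Delta$, $A$ of $(w,p)$ from Section \ref{sec.one}, and we set
$$
\cE=-F(1)-J,\qquad\ell=\log J,\qquad(w-1,p)=-A(\cos\theta,\sin\theta),
$$
with $\theta=0$ at the interface. Since $J'=gp^2$ and $\cE(S)=0$, the trajectory stays inside the loop $\{\cE\ge0\}$, and it never reaches the equilibrium $(1,0)$. In this loop
\begin{equation}\label{loop}
w^{1+q}\ge c(\cE+\sin^2\theta),\qquad J\asymp A^2,\qquad A\,\partial_AJ=\Delta\asymp A^2w^q.
\end{equation}
In particular $|\sin\theta|\le Cw^q$. We may use $(\theta,\ell)$ as coordinates and $\theta$ as independent variable. With a dot for $d/d\theta$, \eqref{osc} becomes
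\begin{equation}\label{syst}
\dot s=-\cT,\qquad\dot\ell=-g\cQ,\qquad\text{where}\quad\cT=\frac{A^2}{\Delta-g(w-1)p}\asymp w^{-q},\quad\cQ=\frac{p^2}{J}\cT.
\end{equation}

We regard $\cT$ and $\cQ$ as functions of $(\theta,\ell,g)$. Explicitly,
$$
\frac1\cT=\sin^2\theta+\frac{F'(w)}{w-1}\cos^2\theta-g\sin\theta\cos\theta,\qquad\frac{J}{A^2}=\frac{\sin^2\theta}{2}+\frac{F(w)-F(1)}{(w-1)^2}\cos^2\theta,
$$
and $\partial_\ell w=(w-1)J/\Delta=O(Aw^{-q})$. So a derivative in $\ell$ costs at most a factor $Cw^{-1-q}$, and a derivative in $g$ costs a factor $C\cT|\sin\theta|\le C$. For $i+j\le2$ we obtain
\begin{equation}\label{symb}
|\partial_\ell^i\partial_g^j\cT|\le Cw^{-q-i(1+q)},\qquad|\partial_\ell^i\partial_g^j\cQ|\le Cw^{-q-i(1+q)}\sin^2\theta.
\end{equation}
Moreover $|\cT_\ell|\le CA$ where $w\ge1/2$. Let
$$
\varepsilon=\frac{1-q}{4(1+q)},\qquad\mu(\theta)=|\sin\theta|^{-2\varepsilon-2q/(1+q)}.
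$$
The function $\mu$ is locally integrable, and \eqref{loop}, \eqref{symb} give
\begin{equation}\label{mu}
w^{-q}+\cT+\cQ+|\cQ_\ell|\le C\mu,\qquad|\cT_\ell|\le C\mu\,\cE^{\varepsilon-1}.
\end{equation}
Fix $s_0\in(0,1)$, depending only on $m$, such that $\cT\ge s_0$. Every half-turn takes a time $\asymp1$. Splitting into half-turns, we see that along a trajectory
\begin{equation}\label{sums}
\int_0^\theta\frac{\mu\,d\theta}{(1+s)^2}\le\frac{C}{1+s(\theta)},\qquad\int_{\theta_1}^{\theta_2}\frac{\mu\,d\theta}{1+s}\le C+C\log\frac{1+s(\theta_1)}{1+s(\theta_2)}.
\end{equation}

Let $I(J)$ be the area enclosed by the level curve $J$, and let $I_*$ be the area of the loop. A direct computation gives
\begin{equation}\label{areas}
I_*=\frac{2w_*^2}{1-q}\,\mathrm B\Big(\frac{3+q}{2(1-q)},\frac32\Big),\qquad I(J)=\frac{2\pi J}{\omega}\big(1+O(\sqrt J)\big),\qquad I(J)\asymp J.
\end{equation}

\begin{lemma}[Adiabatic invariance]\label{lem.area}
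For $0\le s\le S$,
$$
I(J(s))=I_*\exp\Big(-\int_s^Sg+O(\sigma)\Big).
$$
\end{lemma}

\begin{proof}
Let $P(\ell)$ and $Q(\ell)$ be the integrals over $\theta\in(0,2\pi)$ of $\cT$ and $\cQ$, taken at $g=0$. Then $P=I'(J)$ and $Q=I/J$, so $d\log I/d\ell=P/Q$. By \eqref{mu}, $P$ and $Q$ are $\asymp1$ and H\"older continuous with exponent $\varepsilon$.

Consider the $j$-th complete turn. Let $g_j$ and $\ell_j$ be the values of $g$ and $\ell$ at its beginning, and let $o_j$ be the integral of $|g'|\,ds$ over it. On this turn $g\asymp g_j$ and $|\ell-\ell_j|\le Cg_j$. By \eqref{symb} and \eqref{mu}, replacing $(\ell,g)$ by $(\ell_j,0)$ changes $\cT$ and $\cQ$ by at most $C\mu g_j^\varepsilon$. So the turn lasts $P(\ell_j)+O(g_j^\varepsilon)$, and $\ell$ decreases by $g_jQ(\ell_j)+O(g_j^{1+\varepsilon}+o_j)$.

Hence the decrease of $\log I$ and the integral of $g\,ds$ over the turn are both equal to $g_jP(\ell_j)+O(g_j^{1+\varepsilon}+o_j)$. These errors add up to $O(\sigma)$, by Lemma \ref{lem.Vc}. The last, incomplete turn contributes $O(\sigma)$.
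\end{proof}

We next differentiate with respect to $S$ at fixed $\theta$, and set
$$
\tau=\partial_Ss,\qquad\kappa=\frac{\partial_S\ell}{\tau},\qquad\Lambda=\frac{\min\{\sigma,\cE\}}{1+s}.
$$
As long as $\tau>0$, the trajectories form a graph $\ell=\cL(\theta,s)$, with
\begin{equation}\label{PDE}
\cL_s=\kappa,\qquad\cL_\theta=\cT\cL_s-g\cQ.
\end{equation}
We only consider $S>2s_0$, because smaller values of $S$ give $\theta<\pi$ at $s=0$.

\begin{lemma}[Derivative estimates]\label{lem.der}
For $0\le s<S$ we have $\tau>0$ and $|\kappa|\le C\Lambda$. Moreover $\tau(s)\le C\tau(s_0)(1+s)^{1/4}$, and $|\cL_{ss}|\le C\sigma$ at $s=s_0$.
\end{lemma}

\begin{proof}
\textbf{Step 1. The starting point.} By Lemma \ref{lem.int}, $w$, $-p$ and $\cE$ are the products of $(S-s)^n$, $(S-s)^{n-1}$ and $(S-s)^{2n-1}$ with smooth positive functions of $(S-s,S)$. We solve $\tan\theta=-p/(1-w)$ for $\log(S-s)$. Its first two $S$-derivatives at fixed $\theta$ are bounded as $\theta\to0$. Therefore $\tau\to1$ and $|\kappa|+|\cL_{ss}|=O(\cE)$ as $\theta\to0$, with a constant which for the moment depends on $S$ and $\sigma$.

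\step{Step 2. First derivatives.} Write $\cT_s=g'\cT_g$, and similarly for $g\cQ$. Then
\begin{equation}\label{var}
\dot\tau=-(\cT_s+\cT_\ell\kappa)\tau,\qquad\dot\kappa=-(g\cQ)_s+(\cT_s-g\cQ_\ell)\kappa+\cT_\ell\kappa^2.
\end{equation}
We claim that
$$
\int_0^\theta|(g\cQ)_s|\,d\theta\le C\int_s^S|g'|\frac{p^2}{J}\le C_0\Lambda.
$$
If $\cE\ge c\sigma$, this follows from $p^2\le2J$ and Lemma \ref{lem.Vc}. If $\cE<c\sigma$ with $c$ small, then $J\asymp1$ on $[s,S]$. In this case $s\ge s_0$, since $\theta$ varies by at least a fixed amount on $[s_0,2s_0]$, and this produces an increment of $\cE$ of order $\sigma$. We can thus use $|g'|\le Cg/(1+s)$ and $\int_s^Sgp^2=\cE$, and the claim follows.

Suppose that $|\kappa|\le C_1\Lambda$ on $(0,\theta)$. By \eqref{symb} and \eqref{mu},
\begin{equation}\label{coef}
|\cT_\ell\kappa|\le\frac{CC_1\sigma^\varepsilon\mu}{1+s},\qquad|g\cQ_\ell|\le\frac{C\sigma\mu}{1+s},\qquad\int|\cT_s|\,d\theta\le C\int|g'|\,ds\le C\sigma.
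\end{equation}
Both $\min\{\sigma,\cE\}$ and $\Lambda$ increase with $\theta$. So \eqref{var} and \eqref{sums} give
$$
|\kappa|\le\big(C_0+CC_1(1+C_1)\sigma^\varepsilon\big)\Lambda.
$$
As $\theta\to0$ the integrals of $\mu$ and $|\cT_s|$ tend to zero. Hence the same computation, with the constant from Step 1, gives $|\kappa|\le\frac32C_0\Lambda$ near $\theta=0$. Taking $C_1=2C_0$ and $\sigma$ small, we conclude by continuity that $|\kappa|\le2C_0\Lambda$ down to $s=0$. The first equation in \eqref{var}, together with \eqref{coef} and \eqref{sums}, gives the assertions on $\tau$.

\step{Step 3. The second derivative.} Let $\mathcal D=\partial_s^2+2\kappa\,\partial_s\partial_\ell+\kappa^2\partial_\ell^2$. Differentiating \eqref{PDE} twice, we find that $\kappa_2=\cL_{ss}$ satisfies along the trajectories
$$
\dot\kappa_2=(2\cT_s+3\cT_\ell\kappa-g\cQ_\ell)\kappa_2+\kappa\,\mathcal D\cT-\mathcal D(g\cQ).
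$$
Since $|\kappa|w^{-1-q}\le C/(1+s)$, \eqref{symb} bounds the last two terms by $C\sigma\mu(1+s)^{-3}$ for $s\ge s_0$. By \eqref{coef} and \eqref{sums}, the propagator of the homogeneous equation from $s$ to $s_0$ is at most $C(1+s)$. Hence $|\kappa_2(s_0)|\le C\sigma$.
\end{proof}

\subsection{Proof of Proposition \ref{prop.small}}

By Lemma \ref{lem.der}, the angle $\theta$ at $s=0$ is a function of $S$ with positive derivative. Let $\Gamma_k$ be the arc described by $(w,p)(0)$ while this angle runs through $[(2k-1)\pi,2k\pi]$. Every profile corresponds to an intersection of some $\Gamma_k$ with the line $p=\beta w$, and $b<0$ at both ends of $\Gamma_k$. On $\Gamma_k$ we have $S\asymp k$. So Lemmas \ref{lem.Vc} and \ref{lem.area} give
\begin{equation}\label{Ik}
I(J)=I_*k^{-\gamma}e^{O(\sigma)}\quad\text{on }\Gamma_k.
\end{equation}
On the line we have $J\ge\frac12\beta^2(1-C\sigma^2)$.

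\step{Step 1. A profile on $\Gamma_k$ has $k$ peaks.} The set $\{p>0\}$ has $k$ components, and by \eqref{Vprime} it contains all the ascents. The first component contains the initial ascent. Every other component contains a point with $w=1$ and $s\ge s_0$. At this point
$$
p=\sqrt{2J(s)}\ge\sqrt{2J(0)}\ge\beta(1-C\sigma^2)>\frac{2g(s)}{3+q},
$$
so it lies in an ascent.

Two ascents cannot lie in the same component. Otherwise, at a minimum of $y$ between them we would have $|y|\le|V_c'/V_c|$. By Lemma \ref{lem.Vc},
$$
(1-q)\Big(\frac{|y|^3}{4}+\frac{K|y|}{2}\Big)\le\frac{C\sigma^3}{(1+r)^3}+\frac34K'\le K',
$$
which contradicts Lemma \ref{lem.desc}(ii).

\step{Step 2. At most two intersections.} Let $\psi=\partial_Sw$ at fixed $s$. Then
\begin{equation}\label{psi}
(\psi,\psi')=\tau\Big[-(p,w'')+\frac{\kappa J}{\Delta}\,(w-1,p)\Big].
\end{equation}
We have $J/\Delta\asymp w^{-q}$ and $|\kappa|\le C\min\{\sigma,\cE\}\le C\sigma^{4\varepsilon}w^{2q}$. So at an intersection
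$$
\partial_S(p-\beta w)=\tau\big[F'(w)+O(\sigma^{1+4\varepsilon}w^q)\big].
$$
Thus $\partial_Rb$ has the sign of $w-1$ if $|w-1|>\sigma$. Along the line, $w$ decreases as $\theta$ increases. If all the intersections on $\Gamma_k$ satisfy $|w-1|>\sigma$, they are therefore simple, and the upward crossings precede the downward ones. So there are at most two.

Suppose instead that one intersection has $|w-1|\le\sigma$. By \eqref{Ik}, $A\asymp\sigma$ on all of $\Gamma_k$, and also on the arc formed by the same trajectories at $s=s_0$. On the latter arc, \eqref{PDE} and Lemma \ref{lem.der} give successively $\cL_\theta$, $\cL_{s\theta}$, $\cL_{\theta\theta}=O(\sigma)$. After dividing $(w-1,p)$ by $\sigma$, this arc is thus $O(\sigma)$-close in $C^2$ to an arc of an ellipse $\omega^2v^2+v'^2={\rm const}\asymp1$. In the same scaling, the flow map of \eqref{osc} from $s_0$ to $0$ is $O(\sigma)$-close in $C^2$ to that of $v''+\omega^2v=0$, which preserves these ellipses.

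Hence $\Gamma_k$ is strictly convex: $u=1/A$ satisfies $u_{\theta\theta}+u>0$. With $u_0=\cos\theta-\beta^{-1}\sin\theta$ we have
$$
p-\beta w=-\beta A(u-u_0),\qquad(u-u_0)_{\theta\theta}+(u-u_0)>0.
$$
The last inequality says that $(u-u_0)/|\sin\theta|$ is a strictly convex function of $\cot\theta$. So again there are at most two intersections, and $\partial_R^2b<0$ at a degenerate one.

\step{Step 3. The sign of $\partial_\sigma b$.} Consider a degenerate profile, and let $\tau_0=\tau(s_0)$. By Step 2, $A(0)\asymp\sigma$ and $w(0)=1+O(\sigma)$. By \eqref{psi}, $\psi(0)=\tau(-\beta+O(\sigma^2))<0$. Up to a positive constant factor, which we drop, $\phi=V_c\psi$. In view of Lemma \ref{lem.deg}, it remains to show that $M>0$.

That lemma gives $G(0)=0$. Hence $M=\int_0^RG\,dr/r$ and $\int_0^RT\,dr=-\sigma G(0)=0$. By \eqref{WTG},
$$
(2+\sigma)M=\int_0^R(\phi V'+nW)\,\frac{dr}{r}.
$$
Since $V'(0)=W(0)=0$, the part $s\le s_0$ of this integral is $O(\sigma\tau_0)$. For $s\ge s_0$ write $dr/r=\lambda\,ds$, where $\lambda=V_c^{(1-q)/2}/r\asymp1/s$ and $|(\rho\lambda)'|\le C\rho/s^2$. We have
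$$
W=\rho(w\psi'-p\psi),\qquad\phi V'=\rho\psi\Big(p-\frac{2g}{3+q}w\Big).
$$
By \eqref{psi} and Lemma \ref{lem.der}, $\psi=\tau(-p+O(A/s))$. Integrating the term $w\psi'$ by parts, we obtain
$$
(2+\sigma)M=(2n-1)\int_{s_0}^S\rho\lambda\tau p^2\,ds+O\Big(\sigma\tau_0+\int_{s_0}^S\frac{\rho\tau A}{s^2}\,ds\Big).
$$
Here $\rho\le C$ and $\tau\le C\tau_0s^{1/4}$. Also $A\le C\sigma s^{1/4}$, because $\ell'\le2g$. So the error term is $O(\sigma\tau_0)$.

Lemma \ref{lem.area} gives $\rho J\asymp\sigma^2$ along the whole trajectory. On the interval where $J\le\sigma$ we thus have $\int g\le C\log(1/\sigma)$. There $|\tau'/\tau|\le C|g'|+CAg$ by \eqref{var}, and $A\le C\sqrt\sigma$, so $\tau\asymp\tau_0$. Using $dJ=gp^2ds$ and $\lambda\ge cg/\sigma$, we bound the main term from below by
$$
\frac{c\,\tau_0}{\sigma}\int_{J(s_0)}^\sigma\rho\,dJ\ge c\,\tau_0\,\sigma\log\frac1\sigma.
$$
Hence $M>0$ for small $\sigma$, and (i) is proved.

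\step{Step 4. The admissible values of $k$.} If $\Gamma_k$ meets the line, then $J\ge\frac12\beta^2(1-C\sigma^2)$ at some point of $\Gamma_k$. Conversely, if $J>\frac12\beta^2$ at the point of $\Gamma_k$ where $w=1$, then $b>0$ there, and there are two intersections. By \eqref{areas} and Lemma \ref{lem.Vc}, both levels of $J$ enclose an area
$$
\frac{\pi^3\sigma^2}{4\omega^3}\,e^{O(\sigma)}.
$$
We compare this with \eqref{Ik}. Since $\gamma\asymp\sigma$, $4\omega^3I_*/\pi^3=c_m$ and $\cM(\sigma)=(c_m/\sigma^2)^{1/\gamma}$, we obtain (ii). \qed

\section{Counting the profiles. Proof of Theorems \ref{th.exact} and \ref{th.asympt}}\label{sec.end}

\begin{proof}[Proof of Theorem \ref{th.exact}]
For fixed $\sigma\le1$, the function $b(\cdot,\sigma)$ is analytic and is negative for $R\le1/2$. Its zeros are bounded by \eqref{proper}, so $\cN(\sigma)<\infty$. For each $k$, Proposition \ref{prop.small} gives $\cN_k(\sigma)=2$ when $\sigma$ is small. By \eqref{proper}, the largest exponent $\sigma_k$ exists, and $\sigma_k\to0$. Lemma \ref{lem.fewer} gives $\sigma_{k+1}<\sigma_k$. In particular $\sigma_1=\sigma^*$.

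Fix $k$, and suppose that all degenerate profiles with $k$ peaks are folds. Near a nondegenerate profile, the zero set of $b$ is a graph over $\sigma$. Near a fold, it is a graph $\sigma=\sigma(R)$ with a nondegenerate maximum. By \eqref{proper}, if there are $j\ge0$ folds with $k$ peaks at the exponent $\sigma$, then
$$
\cN_k(\sigma^-)=\cN_k(\sigma)+j,\qquad\cN_k(\sigma^+)=\cN_k(\sigma)-j.
$$
Since $\cN_k=2$ near $\sigma=0$ and $\cN_k=0$ beyond $\sigma_k$, there is exactly one fold, it occurs at $\sigma_k$, and \eqref{count} holds.

By Proposition \ref{prop.one}, this applies to $k=1$. Choose $k_0\ge2$ with $\sigma_{k_0}<\overline\sigma$. By Proposition \ref{prop.small}, it also applies to all $k\ge k_0$. This proves (a) and (b). Finally, let $k<k_0$ and $\sigma\le\sigma_{k_0}$. Then $\cN_{k_0}(\sigma)>0$ by (b), so $\cN_k(\sigma)\ge2$ by Lemma \ref{lem.fewer}. Proposition \ref{prop.small} gives equality, which proves (c).
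\end{proof}

\begin{proof}[Proof of Theorem \ref{th.asympt}]
Summing over $k$ in Proposition \ref{prop.small} gives $\cN(\sigma)\asymp\cM(\sigma)$. For large $k$ we have $\cN_k(\sigma_k)=1$, so the same proposition gives $k\asymp\cM(\sigma_k)$. Therefore
$$
\log k\sim\frac{4(m-1)}{3m+1}\,\frac{\log(1/\sigma_k)}{\sigma_k}.
$$
It follows that $\log\log k\sim\log(1/\sigma_k)$, and the formula for $\sigma_k$ follows.
\end{proof}

\noindent\textbf{Remarks.} 1. For $N=1$, the proof characterizes $\sigma^*$ as the only exponent for which a profile with one peak is degenerate.

\medskip

\noindent 2. To obtain \eqref{count} in the remaining cases, it would suffice to extend Proposition \ref{prop.one} to $2\le k<k_0$. Our proof of that proposition relies on the monotonicity of $h$, and we have no substitute for it when there are several peaks and $\sigma$ is not small.

\begin{thebibliography}{99}

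\bibitem{AKN} V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, \emph{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed., Springer, Berlin, 2006.

\bibitem{CEF} C. Cort\'azar, M. Elgueta and P. Felmer, On a semilinear elliptic problem in $\real^N$ with a non-Lipschitzian nonlinearity, \emph{Adv. Differential Equations} 1 (1996), 199--218.

\bibitem{GP} B. H. Gilding and L. A. Peletier, On a class of similarity solutions of the porous media equation, \emph{J. Math. Anal. Appl.} 55 (1976), 351--364.

\bibitem{IL22} R. G. Iagar and Ph. Lauren\c{c}ot, Non-existence of nonnegative separate variable solutions to a porous medium equation with spatially dependent nonlinear source, \emph{Bull. Sci. Math.} 179 (2022); arXiv:2202.13738.

\bibitem{IL25} R. G. Iagar and Ph. Lauren\c{c}ot, A Hardy-H\'enon equation in $\real^N$ with sublinear absorption, arXiv:2410.05909.

\bibitem{IL26} R. G. Iagar and Ph. Lauren\c{c}ot, Classification of radially symmetric solutions to a Hardy-H\'enon equation with sublinear absorption and applications, arXiv:2611.06276.

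\bibitem{IS20} R. G. Iagar and A. S\'anchez, Blow up profiles for a reaction-diffusion equation with critical weighted reaction, \emph{Nonlinear Anal.} 191 (2020), 111628; arXiv:1906.00720.

\bibitem{IS22} R. G. Iagar and A. S\'anchez, Separate variable blow-up patterns for a reaction-diffusion equation with critical weighted reaction, \emph{Nonlinear Anal.} 217 (2022); arXiv:2103.04500.

\bibitem{KT} Y. Kabeya and K. Tanaka, Uniqueness of positive radial solutions of semilinear elliptic equations in $\real^N$ and S\'er\'e's non-degeneracy condition, \emph{Comm. Partial Differential Equations} 24 (1999), 563--598.

\bibitem{KLO} P. Korman, Y. Li and T. Ouyang, Exact multiplicity results for boundary value problems with nonlinearities generalising cubic, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 126 (1996), 599--616.

\bibitem{Kw} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\real^n$, \emph{Arch. Rational Mech. Anal.} 105 (1989), 243--266.

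\bibitem{S4} A. A. Samarskii, V. A. Galaktionov, S. P. Kurdyumov and A. P. Mikhailov, \emph{Blow-up in Quasilinear Parabolic Equations}, de Gruyter, Berlin, 1995.

\bibitem{SW} N. Shioji and K. Watanabe, A generalized Poho\v{z}aev identity and uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$, \emph{J. Differential Equations} 255 (2013), 4448--4475.

\end{thebibliography}

\end{document}
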